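\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm i}
\newcommand{\R}{\mathbb R}

\title[An inverse source problem with one sensor]{Uniqueness and stability for an inverse source problem of the biharmonic operator with one sensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in a generic medium a single sensor suffices for the multi-wavenumber inverse source problem of the operators $\Delta^2+V$ and $-\Delta+V$ in $\R^3$. First, we estimate the resolvent on the nonphysical sheets and prove that the resonant states are complete for every bounded potential on a ball that is radial near the boundary and has a finite order of vanishing there. Second, we deduce that for a generic smooth potential the field at one point, on any interval of wavenumbers, determines every $L^2$ source in the ball. Finally, for almost every known background of finite smoothness, the same scalar data determine both an arbitrary nonzero smooth source and an arbitrary smooth perturbation of the potential. The stability estimate has an almost Lipschitz data term and a tail that decreases with the bandwidth.
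\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be the open unit ball of $\R^3$. We study the time-harmonic problem
\begin{equation}\label{main}
Hu(x,\kappa)-\kappa^{2m}u(x,\kappa)=f(x),\qquad H=(-\Delta)^m+V,\quad x\in\R^3 .
\end{equation}
Here $m=2$ gives the biharmonic operator and $m=1$ the Schr\"odinger operator. All results hold in both cases. The potential $V\in L^\infty$ and the source $f\in L^2$ vanish outside $B$, and
\begin{equation}\label{src}
\lim_{r\to\infty}r(\partial_r-\ii\kappa)\Delta^ju=0,\qquad r=|x|,\quad 0\le j<m .
\end{equation}
Fix a point $x_0$ with $|x_0|>1$. The data are the values of the scalar function $u(x_0,\kappa)$ for wavenumbers $\kappa$ in an interval. We ask whether they determine $f$, and what they reveal about $V$.

With sensors on a whole sphere, multi-wavenumber data determine the source, and the stability improves with the bandwidth \cite{BLT,CIL}. Li, Yao and Zhao \cite{LYZ} proved this for $\Delta^2+V$ with a known potential, using a resonance-free region. They left open the stable recovery of $V$. With finitely many sensors in a homogeneous medium one can recover point sources and geometric information on supports \cite{LSW1,LSW2}. Results on the potential use active measurements, such as all incident directions \cite{QXZ,TS} or, for $m=1$, two opposite plane waves \cite{RS}. Recovering a source and a medium together has required structural assumptions even with full boundary data \cite{GLL,KU,LU,Mo}. For a smooth sound speed, the linearization of that problem is unstable in every Sobolev scale \cite{SU}.

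A result for one sensor cannot hold for every medium. Suppose that $V$ is radial, for instance $V=0$. Given finitely many sensors, choose a nonzero homogeneous harmonic polynomial $P$ that vanishes at all of them. A source $h(|x|)P(x)$ radiates a field of the same form, so it is invisible at every wavenumber. Experiments suggest that a complicated medium can replace an array of sensors \cite{DF,Kr}. In a closed cavity this is explained by expanding in eigenfunctions \cite{BF}. An open medium has resonant states instead, and their completeness is an old problem \cite{La,Ra}. It is classical for half-line problems \cite{Re}, and it can fail, since some complex potentials have no resonances \cite{Ch}. We know of no completeness theorem for compactly supported potentials in $\R^3$ that do not allow separation of variables.

This paper contains three results. Theorem \ref{complete} proves that the resonant states are complete in $L^2(B)$ when $V$ is radial near $\partial B$ and has a finite order of vanishing there. Inside the ball, $V$ is an arbitrary bounded function. Theorem \ref{unique} shows that, for a residual set of smooth potentials supported in $\overline B$, the resonant states are complete and one sensor determines every $f\in L^2(B)$. Theorem \ref{stable} concerns a potential that is known only up to a smooth error $W$. For almost every background of class $C^d$, it gives increasing stability from one sensor for the pair $(f,W)$. It assumes nothing about the signs, sizes or relative positions of $f\ne0$ and $W$, apart from a priori bounds.

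Several ideas come from earlier work. Deducing completeness from resolvent bounds on rays is the method of Keldysh and Agmon \cite{Ag1}. The resonances of radial potentials with a jump were analysed by Zworski \cite{Zw}, and our proof of generic simplicity follows Klopp and Zworski \cite{KZ}. The new step is a bound $\exp(C\log^2|\lambda|)$ for the radial resolvent on almost every ray. It is small enough that an arbitrary interior potential becomes a small perturbation. In the stability proof, fine structure in the background sends different information to the sensor at different wavenumbers. A related encoding, by a known source, appears in \cite{HLO}. We combine it with the covering argument for prevalent embeddings \cite{HK} and the decoupling inequality used in \cite{CTV}.

Section \ref{known} treats a known potential, and Section \ref{unknown} a partly unknown one. Each begins with the resolvent estimates that it needs. Section \ref{con} lists what remains open.

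\section{Uniqueness with a known potential}\label{known}

We write $(f,g)=\int_Bfg\,dx$, without conjugation, and $g\otimes h$ for the operator $f\mapsto(h,f)g$. The norm of $L^2(B)$ and the corresponding operator norm are denoted by $\|\cdot\|$, and $a\lesssim b$ means $a\le Cb$. We use unique continuation: a solution of $Hu=zu$ in a connected open set that vanishes on an open subset is zero. For $m=2$ this is the classical theorem for $|\Delta U|\le C|U|$, applied to $U=(u,\Delta u)$.

\subsection{Resolvent estimate}

For $\lambda\ne0$ put $z_a=\ii^a\lambda$, $0\le a<m$. Let $R_0(\lambda)$ be the operator on $L^2(B)$ with kernel
\begin{equation}\label{kernel}
R_0(\lambda;x,y)=\sum_{a<m}\frac{z_a^2}{m\lambda^{2m}}\,\frac{e^{\ii z_a|x-y|}}{4\pi|x-y|}.
\end{equation}
In the sector $\Sigma=\{0<\arg\lambda<\pi/m\}$ this is the kernel of $((-\Delta)^m-\lambda^{2m})^{-1}$. The family $R_0$ is compact and holomorphic, except for a simple pole of rank one at $0$ when $m=2$. It is $O(|\lambda|^{-2m})$ on the bisector of $\Sigma$. By the meromorphic Fredholm theorem,
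\[
R_V(\lambda)=R_0(\lambda)(I+VR_0(\lambda))^{-1}
\]
is meromorphic in $\mathbb C$, with principal parts of finite rank. It is symmetric with respect to $(\cdot,\cdot)$.

The nonzero poles of $R_V$ are the \emph{resonances}. The \emph{resonant states}, generalized ones included, are the functions in the ranges of the coefficients of the principal parts at these poles. If $\kappa>0$ is not a resonance, the solution of \eqref{main}--\eqref{src} is obtained by applying the kernel \eqref{kernel} to $f-VR_V(\kappa)f$.

Let $A$ be the set of indices with $\Im z_a<0$. Put $k_a=-z_a$ for $a\in A$ and $k_a=z_a$ otherwise. Define $R_0^+$ by \eqref{kernel} with $k_a$ in place of $z_a$. The addition formula for $\sin(k|x-y|)/|x-y|$ gives
\begin{equation}\label{split}
R_0=R_0^++\sum_{a\in A}\sum_{l\ge0}\sum_Y\frac{-2\ii k_a^3}{m\lambda^{2m}}\;j_l(k_ar)Y\otimes j_l(k_ar)Y .
\end{equation}
Here $j_l$ is the spherical Bessel function, and $Y$ runs over a real orthonormal basis of the spherical harmonics of degree $l$. Recall that $|j_l(z)|\le e^{|z|}|z|^l/(2l+1)!!$. We may therefore fix $L$ so that, for $|\lambda|\ge1$, the terms with $l>L|\lambda|$ have total trace norm $O(e^{-|\lambda|})$.

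\begin{lemma}\label{det}
Let $D(\lambda)=\det(I-(VR_0(\lambda))^2)$. Then $D\not\equiv0$, the functions $D$ and $DR_V$ are holomorphic except for a possible pole at $0$, and
\[
|D(\lambda)|+\|D(\lambda)R_V(\lambda)\|\le e^{C|\lambda|^3},\qquad |\lambda|\ge1,
\]
where $C$ depends only on a bound for $\|V\|_\infty$.
\end{lemma}

\begin{proof}
For $|\lambda|\ge1$ the kernel of $R_0^+$ is $O(|x-y|^{-1})$, so its Hilbert--Schmidt norm is bounded. By \eqref{split}, $P=(VR_0)^2$ is the sum of an operator of bounded trace norm and an operator of rank $O(|\lambda|^2)$ and norm at most $e^{C|\lambda|}$. Hence its singular values satisfy $\prod_j(1+s_j(P))\le e^{C|\lambda|^3}$. This product bounds both $|D|$ and $\|D(I-P)^{-1}\|$ \cite[Theorem V.5.1]{GK}. It remains to note that $R_V=R_0(I-VR_0)(I-P)^{-1}$.
\end{proof}

Let $\Gamma$ be a closed sector that contains none of the rays $\arg\lambda\in(\pi/m)\mathbb Z$. On $\Gamma$, the set $A$ and the ratios $k_a/\lambda$ are constant, and $\Im k_a\ge c|\lambda|$. Since $j_l$ has only real zeros, we can define
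\[
v_a(r)=\frac{j_l(k_ar)}{j_l(k_a)},\qquad
\gamma_a=\frac{-2\ii k_a^3\,j_l(k_a)^2}{m\lambda^{2m}},\qquad
\mu_a=\sqrt{l^2-k_a^2}.
\]
The principal root is meant, so that $\Re\mu_a\ge c|\lambda|$. For a small $\eta=\eta(\Gamma)>0$ we write $\|w\|_*=\|e^{\eta|\lambda|(1-r)}w\|$.

\begin{lemma}\label{bessel}
As $\lambda\to\infty$ in $\Gamma$, uniformly for $l\le3L|\lambda|$, we have $\|v_aY\|_*\lesssim|\lambda|^{-1/2}$ and
\[
v_a(1-t/|\lambda|)-e^{-t\mu_a/|\lambda|}\to0\quad\text{in }C^1_{\rm loc}[0,\infty),
\qquad
\frac{\partial_\lambda\gamma_a}{\gamma_a}=\frac{2\mu_a}{\lambda}+o(1).
\]
\end{lemma}

\begin{proof}
Take $\vartheta\in C_c^\infty(\R)$ with $\vartheta(0)=1$. The function $w=(v_a-\vartheta(|\lambda|(1-r)))Y$ belongs to $H_0^1(B)$, and $\|(\Delta+k_a^2)w\|_*\lesssim|\lambda|^{3/2}$. The form $\|\nabla w\|^2-k_a^2\|w\|^2$ has modulus at least $c(\|\nabla w\|^2+|\lambda|^2\|w\|^2)$. Conjugating by the weight changes it by $O(\eta)$ times the same expression. Thus $\|w\|_*\lesssim|\lambda|^{-1/2}$, which is the first claim.

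The functions $y(t)=v_a(1-t/|\lambda|)$ are therefore bounded in $L^2(0,|\lambda|/2)$. Along a sequence with $\mu_a/|\lambda|\to\mu$, their differential equation tends locally uniformly to $y''=\mu^2y$. A subsequence converges in $C^1_{\rm loc}$ to a square integrable solution with $y(0)=1$, and this must be $e^{-\mu t}$. The second claim follows. The third follows from it, because $\lambda\partial_\lambda\log j_l(k_a)=v_a'(1)$.
\end{proof}

We say that a bounded potential, real or complex, has a \emph{radial edge} if $V=V_0+W$, where $W$ has compact support in $B$, the function $V_0$ is radial, and
\[
V_0(r)=(c_0+o(1))(1-r)^p\quad\text{as }r\uparrow1
\]
for some $c_0\ne0$ and some integer $p\ge0$.

\begin{theorem}\label{ray}
Let $V$ have a radial edge. For almost every $\theta$ there is a constant $C$ such that
\[
\|R_V(\lambda)\|\le\exp(C\log^2|\lambda|)\qquad\text{if }\arg\lambda=\theta\text{ and }|\lambda|\ge C .
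\]
\end{theorem}

\begin{proof}
\emph{Step 1: reduction of the radial problem to a matrix.} By Schur's test, $R_0^+=O(|\lambda|^{-2m})$ on $\Gamma$ in both norms $\|\cdot\|$ and $\|\cdot\|_*$. The same holds for $R^+=R_0^+(I+V_0R_0^+)^{-1}$. These operators, and $R_{V_0}$, preserve each subspace $\{h(r)Y\}$. For $l>L|\lambda|$, a Neumann series gives $R_{V_0}=O(|\lambda|^{-2m})$ on this subspace.

For the other $l$ we identify $v_a$ with $v_aY$, and put
\[
\tilde v_a=v_a-R^+V_0v_a,\qquad T_{ab}=(v_a,V_0\tilde v_b),\qquad\gamma=\operatorname{diag}(\gamma_a),\qquad a,b\in A .
\]
By \eqref{split}, the equation $u=R_0(f-V_0u)$ says that $u=R^+f+\sum_a\xi_a\tilde v_a$, where $\xi_a=\gamma_a(v_a,f-V_0u)$. Solving for $\xi$, we obtain
\begin{equation}\label{radial}
R_{V_0}=R^++\sum_{a,b\in A}\big((\gamma^{-1}+T)^{-1}\big)_{ab}\,\tilde v_a\otimes\tilde v_b,
\qquad\|\tilde v_a\|_*\lesssim1 .
\end{equation}
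For $S\subset A$, let $T_S$ be the principal submatrix and $\gamma_S=\prod_{a\in S}\gamma_a$. Empty products and determinants equal $1$. Since $T$ is bounded, Cramer's rule gives
\begin{equation}\label{cramer}
\|(\gamma^{-1}+T)^{-1}\|\lesssim\frac{\max_S|\gamma_S|}{|D_l|},\qquad
D_l=\det(I+\gamma T)=\sum_{S\subset A}\gamma_S\det T_S .
\end{equation}

\emph{Step 2: the minors of $T$.} Lemma \ref{bessel} gives $\|V_0v_a\|\lesssim|\lambda|^{-p-1/2}$. Hence $(V_0v_a,R^+V_0v_b)=o(|\lambda|^{-p-1})$. In $(v_a,V_0v_b)$ we substitute $r=1-t/|\lambda|$ and use the weighted bound for large $t$. This yields
\[
T_{ab}=c_0\,p!\,(\mu_a+\mu_b)^{-p-1}+o(|\lambda|^{-p-1}).
\]
If $A=\{0,1\}$, the leading term of $\det T$ vanishes only when
\[
\big(4\mu_0\mu_1/(\mu_0+\mu_1)^2\big)^{p+1}=1 .
\]
The left side is a holomorphic function of $\zeta=l/\lambda$ in an open quadrant. It tends to $2^{p+1}$ as $\zeta\to0$, since $(\mu_0/\mu_1)^2=(\zeta^2-1)/(\zeta^2+1)$. The equation therefore has only countably many solutions. So, with countably many exceptions, each ray lies in the interior of a sector $\Gamma$ on which
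\begin{equation}\label{minors}
|\lambda|^{-2p-2}\lesssim|\det T_S|\lesssim1\qquad(S\subset A,\ l\le3L|\lambda|,\ |\lambda|\text{ large}).
\end{equation}
Fix such a sector and a closed subsector $\Gamma'$ of its interior. It suffices to treat almost every ray of $\Gamma'$.

\emph{Step 3: a lower bound for $D_l$.} Let $\lambda_0\in\mathbb Z+\ii\mathbb Z$ be large and within distance $1$ of $\Gamma'$, and let $l\le2L|\lambda_0|$. Put $\varrho=C_1\log|\lambda_0|$, where $C_1$ is chosen below. On the disc $|\lambda-\lambda_0|\le12\varrho$, Lemma \ref{bessel} gives
\begin{equation}\label{affine}
\log|\gamma_S(\lambda)|=\log|\gamma_S(\lambda_0)|+\Re\big(b_S(\lambda-\lambda_0)\big)+o(\varrho),
\end{equation}
where $b_S=2\sum_{a\in S}\mu_a(\lambda_0)/\lambda_0$. These numbers are bounded. They are uniformly separated, because $|\mu_a|\ge c|\lambda|$ and $\mu_1^2-\mu_0^2=2\lambda^2$.

Consider the points of the disc where two of the numbers $\log|\gamma_S|$ differ by less than $(2p+3)\log|\lambda_0|$. They lie in at most six strips of width $C\log|\lambda_0|+o(\varrho)$, with $C$ independent of $C_1$. If $C_1$ is large, some $\lambda_1$ with $|\lambda_1-\lambda_0|\le\varrho$ lies outside these strips. By \eqref{minors}, one term of the sum in \eqref{cramer} dominates at $\lambda_1$. Put $\mathcal G=\max_S|\gamma_S(\lambda_0)|$. Then \eqref{affine} gives
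\[
|D_l(\lambda_1)|\ge|\lambda_0|^{-C}\mathcal G,\qquad
|D_l|+\max_S|\gamma_S|\le|\lambda_0|^{C}\mathcal G\quad\text{on the disc}.
\]

We now use Cartan's estimate \cite[Chapter I, Theorem 11]{Le}. Let $h$ be holomorphic for $|z|\le2eR$, with $h(0)=1$, and let $0<\delta<1$. Then $\log|h|\ge-(2+\log(3e/2\delta))\log\max|h|$ for $|z|\le R$, outside discs whose radii sum to at most $4\delta R$. Apply this to $D_l(\lambda_1+z)/D_l(\lambda_1)$ with $R=2\varrho$ and $\delta=|\lambda_0|^{-5}$. By \eqref{cramer},
\begin{equation}\label{inverse}
\|(\gamma^{-1}+T)^{-1}\|\le\exp(C\log^2|\lambda|)
\end{equation}
for $|\lambda-\lambda_0|\le1$, outside discs of total radius at most $|\lambda_0|^{-4}$. Summed over $l$ and $\lambda_0$, the angles that these discs subtend at the origin are $\lesssim\sum|\lambda_0|^{-4}<\infty$. By the Borel--Cantelli lemma, almost every ray meets only finitely many of them.

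\emph{Step 4: the interior potential.} Far out on such a ray, \eqref{inverse} holds for all $l\le L|\lambda|$. Hence $\|R_{V_0}\|\le\exp(C\log^2|\lambda|)$. Let $W$ be supported in $\{r\le r_0\}$ with $r_0<1$. On this ball $\tilde v_a$ has norm $O(e^{-\eta(1-r_0)|\lambda|})$. So \eqref{radial} gives
\[
\|WR_{V_0}\|\lesssim\|1_{\{r\le r_0\}}R_{V_0}\|\lesssim|\lambda|^{-2m}+e^{C\log^2|\lambda|-c|\lambda|}\to0 .
\]
The theorem follows from $R_V=R_{V_0}(I+WR_{V_0})^{-1}$.
\end{proof}

\begin{theorem}\label{complete}
If $V$ has a radial edge, its resonant states span a dense subspace of $L^2(B)$.
\end{theorem}

\begin{proof}
Suppose that $(\phi,f)=0$ for every resonant state $\phi$. By symmetry, $u(\lambda)=R_V(\lambda)f$ has no nonzero poles. So $\lambda^nu(\lambda)$ is entire for some $n\ge2m$. For $h\in L^2(B)$, Lemma \ref{det} shows that $\lambda^n(u,h)$ is a quotient of entire functions of order at most $3$. It therefore has order at most $3$.

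Choose finitely many rays from Theorem \ref{ray} that cut the plane into sectors of opening less than $\pi/4$. In the sector with bisector $\arg\lambda=\theta$, multiply by $\exp(-(e^{-\ii\theta}\lambda)^{1/4})$ and apply the Phragm\'en--Lindel\"of principle. This shows that the order is at most $1/4$. An entire function of order less than $1/2$ that is $O(|\lambda|^{n-2m})$ on one ray is a polynomial of degree at most $n-2m$. Using the bisector of $\Sigma$, we get
\[
u(\lambda)=\sum_{j=2m}^nu_j\lambda^{-j}\quad\text{in }B .
\]
Set $u_j=0$ for the other $j$. The equation gives $u_{2m}=-f$ and $u_{j+2m}=Hu_j$ for $j\ge1$. Hence only multiples of $2m$ occur, and $u(e^{\ii\pi/m}\lambda)=u(\lambda)$.

Extend $u$ to $\R^3$ by applying the kernel \eqref{kernel} to $f-Vu$. By unique continuation, the extension has the same invariance. Fix $x$ with $|x|>1$. The function $u(x,\lambda)$ is bounded for $\lambda\in\overline\Sigma$, $|\lambda|\ge1$, and hence for all $|\lambda|\ge1$. It is thus a polynomial in $1/\lambda$. Since it decays exponentially on the bisector of $\Sigma$, it is zero.

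Consequently the functions $u_j$, extended by zero, belong to $H^{2m}(\R^3)$. A last nonzero one would be a compactly supported solution of $Hu_j=0$, which unique continuation excludes. Therefore $f=-u_{2m}=0$.
\end{proof}

\subsection{Inverse problem}

Put $G_0=R_0(\lambda;\cdot,x_0)$ and $G_V=G_0-R_VVG_0\in L^2(B)$. The measured field is
\[
u(x_0,\kappa)=(G_V(\kappa),f).
\]
We call a resonance \emph{visible} if $R_V$ has a simple pole of rank one there and $G_V$ also has a pole. The residue of $G_V$ then spans the resonant states at that point.

\begin{lemma}\label{visible}
Let $V$ be bounded, and let $X$ be the Fr\'echet space of real smooth functions supported in $\{|x|\le1/2\}$. For $W$ in a residual subset of $X$, all resonances of $V+W$ are visible.
\end{lemma}

\begin{proof}
Fix a compact annulus centred at $0$ and a nonempty open set $\mathcal U\subset X$. By Baire's theorem, it suffices to find a nonempty open subset of $\mathcal U$ on which all resonances in the annulus are visible.

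Enlarge the annulus and shrink $\mathcal U$ so that $D$ has no zeros on the boundary. The number of distinct zeros inside is then bounded and lower semicontinuous in $W$. We shrink $\mathcal U$ to a neighbourhood of a point where it is maximal. Each zero $\lambda(W)$ now has a constant multiplicity $n$. By Cauchy's formula, $\lambda(W)$ and the holomorphic family $(\lambda-\lambda(W))^nR_{V+W}$ depend smoothly on $W$. The order $\nu\le n$ of the pole of $R=R_{V+W}$ at $\lambda(W)$ is lower semicontinuous, so we may also take it constant. Only $\nu\ge1$ needs attention.

Let $P$ be the leading Laurent coefficient. The derivative of $R$ in a direction $q\in X$ is $-RqR$. It has a pole of order at most $\nu+1$, and the coefficient of that order is a multiple of $P$. Hence $PqP=0$ if $\nu\ge2$, and $PqP\in\mathbb CP$ if $\nu=1$.

The operator $P$ is symmetric, and its range consists of continuous solutions of the homogeneous equation. By unique continuation, its kernel satisfies $\phi=P(\cdot,y)\ne0$ for some $|y|<1/2$. Letting $q\to\delta_y$ gives $PqP\to\phi\otimes\phi\neq0$. Thus $\nu=1$ and $P$ is a multiple of $\phi\otimes\phi$.

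The residue of $G=G_{V+W}$ is continuous in $W$. Suppose that it vanishes on an open set. Then the derivative $-RqG$ has no pole, so $(\phi,qG(\lambda(W)))=0$ for all $q\in X$. Hence $G(\lambda(W))$ vanishes on an open set. But it extends to a locally square integrable solution of $(H-\lambda(W)^{2m})G=\delta_{x_0}$ in $\R^3$. Unique continuation makes it zero off $x_0$, a contradiction. So we can shrink $\mathcal U$ once more for each zero to make the residue nonzero.
\end{proof}

Let $\mathcal V$ be the Fr\'echet space of real smooth functions on $\R^3$ supported in $\overline B$, and let $\mathcal V_+$ be its closed cone of nonnegative functions. The following is our main uniqueness result.

\begin{theorem}\label{unique}
For $V$ in a dense $G_\delta$ subset of $\mathcal V$, and for $V$ in a dense $G_\delta$ subset of $\mathcal V_+$, the following statements hold.
\begin{itemize}
\item[(a)] The resonant states are complete in $L^2(B)$.
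\item[(b)] For any open interval $I\subset(0,\infty)$, the values $u(x_0,\kappa)$ at the nonresonant $\kappa\in I$ determine $f\in L^2(B)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mathcal E(V)$ be the span of the residues of $G_V$ at its nonzero poles. These residues are linear combinations of resonant states. If $u(x_0,\kappa)=0$ on $I$, then $(G_V,f)\equiv0$ by analytic continuation, so $f$ annihilates $\mathcal E(V)$. Both statements therefore hold when $\mathcal E(V)$ is dense.

For $h\in L^2(B)$ and $\delta>0$, let $\mathcal O(h,\delta)$ be the set of $V\in L^\infty(B)$ with $\operatorname{dist}(h,\mathcal E(V))<\delta$. It is open, since the integral of $G_V$ over a fixed circle without poles is continuous in $V$. Density of $\mathcal E(V)$ means that $V$ belongs to countably many such sets. It remains to show that each of them meets $\mathcal V$ and $\mathcal V_+$ in dense subsets.

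Take $V\in\mathcal V$ and an integer $d$. By a dilation, approximate $V$ in $C^d$ by a function in $C_c^\infty(B)$. Add $t(1-|x|^2)_+^{d+1}$ with $t>0$ small, and then a much smaller $W$ from Lemma \ref{visible}. The result has a radial edge and all its resonances are visible. By Theorem \ref{complete} it lies in $\mathcal O(h,\delta)$. Since this set is open, a slight dilation and mollification gives an element of $\mathcal O(h,\delta)\cap\mathcal V$ close to $V$ in $C^d$. Every step preserves nonnegativity.
\end{proof}

\section{Stability with a partly unknown potential}\label{unknown}

In this section we work at large real wavenumbers, and the potential contains an unknown smooth term.

\subsection{Resolvent estimate}

Let $\mathcal R$ be the operator with kernel $-2\ii\kappa e^{\ii\kappa|x-y|}/(4\pi|x-y|)$. By Agmon's estimate \cite{Ag2}, it is bounded on $L^2$ of any fixed ball, uniformly for $\kappa\ge1$. Put
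\[
\rho(x)=|x-x_0|,\qquad E=\frac{e^{\ii\kappa\rho}}{\rho},\qquad\beta(\kappa)=\frac{\ii}{2m\kappa^{2m-1}} .
\]
All remainders below are measured in $L^2(B)$ or in its operator norm.

\begin{lemma}\label{high}
Let $V$ range over a bounded subset of $L^\infty(B)$. There is $\kappa_0\ge2$ such that $\|VR_0(\kappa)\|\le1/2$ for $\kappa\ge\kappa_0$. Moreover, uniformly in $V$ and for $h\in C_c^4(B)$,
\begin{gather*}
R_V=\beta\big(\mathcal R+O(\kappa^{-1})\big),\qquad
G_V=\frac{\kappa^{2-2m}}{4\pi m}\big(E+O(\kappa^{-1})\big),\\
R_Vh=-\kappa^{-2m}\big(h+O(\kappa^{-1}\|h\|_{C^4})\big).
\end{gather*}
\end{lemma}

\begin{proof}
The term $a=0$ of \eqref{kernel} is $\beta\mathcal R$. If $m=2$, the other term has norm $O(\kappa^{-4})$ and contributes an exponentially small amount to $G_0$. A Neumann series gives the first two formulas. The third follows from $\kappa^{2m}R_Vh=R_VHh-h$.
\end{proof}

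For a unit vector $\omega$, define the ray integrals
\[
I_\omega h(x)=\int_0^\infty h(x-t\omega)\,dt,\qquad Jh(x)=\int_0^{\rho(x)}h(x_0+t\nabla\rho(x))\,dt .
\]
They satisfy $\omega\cdot\nabla I_\omega h=h=\nabla\rho\cdot\nabla Jh$.

\begin{lemma}\label{wkb}
Let $h\in C_c^2(B)$ with $\|h\|_{C^2}\le1$.
\begin{itemize}
\item[(a)] $\mathcal R(e^{\ii\kappa\omega\cdot x}h)=e^{\ii\kappa\omega\cdot x}I_\omega h+O(\kappa^{-1})$ and $\mathcal R(Eh)=E\,Jh+O(\kappa^{-1})$.
\item[(b)] If $\kappa/2\le\kappa'\le2\kappa$ and $\kappa'\neq\kappa$, then $\mathcal R(e^{\ii\kappa'\omega\cdot x}h)=O(|\kappa-\kappa'|^{-1})$.
\item[(c)] Let $\varphi$ be real and smooth, with $|\nabla\varphi|\ne1$ on a fixed compact set containing $\operatorname{supp}h$. If $\kappa'/\kappa$ is close enough to $1$, then $\mathcal R(e^{\ii\kappa'\varphi}h)=O(\kappa^{-1})$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the identity $\mathcal R(-\Delta-\kappa^2)v=-2\ii\kappa v$ for $v\in C_c^2(\R^3)$.

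Let $\vartheta$ be smooth, equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. For $v=\vartheta(\omega\cdot x)e^{\ii\kappa\omega\cdot x}I_\omega h$ we have
\[
(-\Delta-\kappa^2)v=-2\ii\kappa e^{\ii\kappa\omega\cdot x}\big(h+\vartheta'(\omega\cdot x)I_\omega h\big)+O(1),
\]
where the last term is bounded and supported in a fixed ball. The phase $|x-y|+\omega\cdot y$ has no critical point in $y$ when $x\in\overline B$ and $\omega\cdot y\ge2$. Two integrations by parts show that $\mathcal R(e^{\ii\kappa\omega\cdot x}\vartheta'I_\omega h)=O(\kappa^{-1})$ in $B$. This proves the first formula of (a). For the second, argue in the same way with $v=\vartheta(\rho-|x_0|)E\,Jh$. The phase $|x-y|+\rho(y)$ has no critical point when $\rho(y)>\rho(x)$.

For (c), take $v=e^{\ii\kappa'\varphi}h/(\kappa'^2|\nabla\varphi|^2-\kappa^2)$. Then $\kappa v$ and $(-\Delta-\kappa^2)v-e^{\ii\kappa'\varphi}h$ are $O(\kappa^{-1})$. The same choice with $\varphi=\omega\cdot x$ makes both $O(|\kappa-\kappa'|^{-1})$, which proves (b).
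\end{proof}

\subsection{Inverse problem}

We first define the random background. Choose a countable family of nonnegative functions in $C_c^\infty(B)$ such that every neighbourhood of every point of $B$ supports a member that equals $1$ near that point. Choose also a countable dense set of unit vectors. Let $\mathcal A$ be the set of triples $\alpha=(\omega,\chi,\chi')$ from these families such that
\begin{equation}\label{admissible}
|\omega+\nabla\rho|\notin\{0,1\}\quad\text{on }\operatorname{supp}\chi' .
\end{equation}

For $\Lambda=2,4,8,\dots$ put
\[
N=\lfloor\Lambda^{1/20}\rfloor,\qquad\kappa_j=\Lambda+j\Lambda^{1/2}\quad(1\le j\le N).
\]
Let $\mathcal T_N$ consist of the functions $\cos(\nu\cdot x)$ and $\sin(\nu\cdot x)$ with $\nu\in\mathbb Z^3$ and $|\nu|\le N$. For each $\Lambda$, $\alpha\in\mathcal A$ and $\tau\in\mathcal T_N$, set
\[
\psi_j=\chi\cos(\kappa_j\omega\cdot x),\qquad\psi_j'=\chi'\tau\cos\big(\kappa_j(\omega\cdot x+\rho)\big).
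\]
At the wavenumber $\kappa_j$, the first function makes the source emit a beam in the direction $\omega$, and the second turns this beam towards the sensor.

Fix an integer $d\ge0$ and define
\begin{equation}\label{Z}
Z=\sum_{\Lambda}\sum_{\alpha\in\mathcal A}\sum_{\tau\in\mathcal T_N}\sum_{j=1}^Nc_\alpha\Lambda^{-d-1}\big(t_j\psi_j+t_j'\psi_j'\big).
\end{equation}
Every term has its own signs $t_j,t_j'=\pm1$, and all signs are independent and uniformly distributed. For given $\Lambda$ and $\alpha$ there are $O(\Lambda^{1/5})$ terms, and $\|\psi_j\|_{C^d}+\|\psi_j'\|_{C^d}\le C_\alpha\Lambda^d$. We can therefore choose $c_\alpha>0$ so that the series converges absolutely in $C^d$, with $\|Z\|_{C^d}$ as small as we please.

Let $V_*\in L^\infty(B)$ be any real potential. The known background is $V_*+Z$, and the potential in \eqref{main} is
\[
V=V_*+Z+W .
\]
For integers $n\ge1$ and $Q\ge2$, put $M=n+2d+15$ and $s=120M$. Let $\mathcal C_Q$ be the set of pairs $(f,W)$ of real $C^s$ functions, supported in $\{|x|\le1-1/Q\}$, such that
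\[
\|f\|_{C^s}+\|W\|_{C^s}\le Q,\qquad\|f\|\ge1/Q .
\]
Take $\kappa_0$ from Lemma \ref{high} for all these potentials. For two elements $(f_1,W_1)$ and $(f_2,W_2)$ of $\mathcal C_Q$, write $g=f_1-f_2$ and $q=W_1-W_2$. Subtracting the two equations gives
\begin{equation}\label{F}
F(\kappa):=u_1(x_0,\kappa)-u_2(x_0,\kappa)=(G_{V_1},g)-(G_{V_1},qR_{V_2}f_2).
\end{equation}
To a triple $\alpha$ we attach the functions
\[
w=I_\omega(\chi f_2),\qquad\Theta=I_\omega(qw)+w\,Jq,\qquad
\Phi_\alpha=\frac{\chi'}{\rho}\big(I_\omega(\chi g)-\beta(\Lambda)\Theta\big).
\]
In the next three lemmas, constants may depend on $V_*$, $d$, $n$, $Q$ and the fixed choices above. They do not depend on $\Lambda$, on the two pairs or on the signs.

\begin{lemma}\label{geometry}
There is a finite set $\mathcal A_Q\subset\mathcal A$ such that
\[
\|g\|+\Lambda^{1-2m}\|q\|\lesssim\max_{\alpha\in\mathcal A_Q}\|\Phi_\alpha\|_{H^1}.
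\]
\end{lemma}

\begin{proof}
Since $\beta$ is purely imaginary, the two terms of $\Phi_\alpha$ give its real and imaginary parts. Fix $y$ with $|y|\le1-1/Q$. For a triple with $\chi=\chi'=1$ near $y$, we have $g=\omega\cdot\nabla I_\omega(\chi g)$ near $y$.

To control $q$, choose $y'\ne y$ with $f_2(y')\ne0$. Take $\chi=1$ near $y'$, supported away from $y$ in a set where $f_2$ has one sign. Then $w(y)\ne0$ for all $\omega$ near $(y-y')/|y-y'|$. Near $y$ we have $\omega\cdot\nabla w=0$, and hence
\[
\omega\cdot\nabla\Theta=w\,(\nabla\rho+\omega)\cdot\nabla Jq .
\]
An open piece of a sphere is not contained in a plane. So we can choose three such directions for which the vectors $\nabla\rho(y)+\omega$ are linearly independent and have length different from $1$. Complete them to triples with $\chi'=1$ near $y$. On a neighbourhood of $y$ we then have $|q|\le|\nabla Jq|\lesssim\sum|\nabla\Theta|$, with the sum taken over the three triples.

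This argument uses only that $f_2$ is continuous and nonzero. The triples, the neighbourhood and the constant remain valid under uniformly small changes of $f_2$. The sources in $\mathcal C_Q$ have compact closure in $C(\overline B)\setminus\{0\}$. A finite covering in $(f_2,y)$ completes the proof.
\end{proof}

For fixed $(\Lambda,\alpha,\tau)$, we now regard $F$ as a function of the corresponding coefficients $t,t'\in[-1,1]^N$ in \eqref{Z}.

\begin{lemma}\label{second}
Let $\alpha\in\mathcal A_Q$ and $\mathcal S=\|g\|_{C^4}+\Lambda^{1-2m}\|q\|_{C^4}$. For large $\Lambda$,
\[
\partial_{t_a}\partial_{t_b'}F(\kappa_j)=
-\frac{c_\alpha^2\,\kappa_j^{2-4m}\beta(\kappa_j)}{16\pi m\,\Lambda^{2d+2}}
\Big(\delta_{ja}\delta_{jb}\,(\Phi_\alpha,\tau)+O(N\Lambda^{-1/2}\mathcal S)\Big).
\]
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_j$. The derivatives of $R_V$ and $G_V$ in a direction $\psi$ are $-R_V\psi R_V$ and $-R_V\psi G_V$. Differentiate \eqref{F} in the directions $\psi_a$ and $\psi_b'$, and apply Lemma \ref{high}. The result is $-\kappa^{2-4m}\beta(\kappa)/(4\pi m)$ times
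\begin{equation}\label{words}
\sum(E,h_2\mathcal Rh_1g)-\beta(\kappa)\sum(E,h_3\mathcal Rh_2\mathcal Rh_1f_2)+O(\Lambda^{-1}\mathcal S).
\end{equation}
The first sum runs over the two orderings of $\psi_a,\psi_b'$, and the second over the six orderings of $\psi_a,\psi_b',q$.

A term with $h_1=q$ or $h_1=\psi_b'$ contributes $O(N^2\Lambda^{-1}\mathcal S)$. This follows from Lemma \ref{wkb}(c), with $\varphi=0$ or $\varphi=\pm(\omega\cdot x+\rho)$, and \eqref{admissible}. A term with $h_1=\psi_a$ and $a\ne j$ contributes $O(\Lambda^{-1/2}\mathcal S)$, by Lemma \ref{wkb}(b).

If $a=j$, three terms remain. By the symmetry of $\mathcal R$, their sum is
\[
(E,\psi_b'\mathcal R\psi_jg)-\beta(\kappa)(E,\psi_b'\mathcal Rq\mathcal R\psi_jf_2)-\beta(\kappa)(\mathcal R(qE),\psi_b'\mathcal R\psi_jf_2).
\]
Expand both cosines and apply Lemma \ref{wkb}(a). Up to $O(\Lambda^{-1}\mathcal S)$, we obtain four integrals whose amplitudes have compact support and are $O(N\mathcal S)$ in $C^1$. Their phases are
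\[
(\kappa_j\pm\kappa_b)(\omega\cdot x+\rho)\quad\text{and}\quad\kappa_j(\rho-\omega\cdot x)\pm\kappa_b(\omega\cdot x+\rho).
\]
The last two have gradients of length $(2+o(1))\Lambda$. The first two are nonstationary by \eqref{admissible}, unless $b=j$ and the sign is negative. Apart from that case, one integration by parts bounds each integral by $O(N\Lambda^{-1/2}\mathcal S)$.

The exceptional integral is $\frac14(\Phi_\alpha,\tau)$ with $\beta(\kappa)$ in place of $\beta(\Lambda)$. This replacement costs $O(N\Lambda^{-1/2}\mathcal S)$. Inserting the coefficients from \eqref{Z} gives the claim.
\end{proof}

\begin{lemma}\label{small}
Fix two elements of $\mathcal C_Q$ with $\|g\|+\|q\|\ge\Lambda^{-n}$. For large $\Lambda$,
\[
\mathbb P\Big(\max_{j\le N}|F(\kappa_j)|\le\tfrac12\Lambda^{-M}\Big)\le(3/4)^{N/4}.
\]
\end{lemma}

\begin{proof}
Put $\delta=\|g\|+\Lambda^{1-2m}\|q\|$, so that $\delta\ge\Lambda^{-n-3}$. The embedding $H^6\subset C^4$ and interpolation give $\mathcal S\lesssim\delta^{1-6/s}\lesssim N\delta$.

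Choose $\alpha$ attaining the maximum in Lemma \ref{geometry}. The function $\Phi_\alpha$ is bounded in $C^s$. Expanding it in a Fourier series on $[-\pi,\pi]^3$, we get
\[
\delta\lesssim\|\Phi_\alpha\|_{H^1}\lesssim N^{5/2}\max_{\tau\in\mathcal T_N}|(\Phi_\alpha,\tau)|+N^{1-s}.
\]
The last term is $o(\delta)$. Hence $|(\Phi_\alpha,\tau)|\ge N^{-3}\delta$ for some $\tau$. Neither $\alpha$ nor $\tau$ depends on the signs. For this choice, Lemma \ref{second} becomes
\[
\partial_{t_a}\partial_{t_b'}F(\kappa_j)=\sigma_j\big(\delta_{ja}\delta_{jb}+O(N^{-5})\big).
\]
The numbers $\sigma_j$ do not depend on the signs, and $|\sigma_j|\gtrsim\Lambda^{-2d-11}N^{-3}\delta$. So $|\sigma_j|\ge\Lambda^{-M}$ for large $\Lambda$.

Condition on all signs except the vectors $t,t'$ belonging to $(\Lambda,\alpha,\tau)$. Write $F_j(t,t')=F(\kappa_j)$, and let $\tilde t,\tilde t'$ be independent copies of $t,t'$. Integrating the mixed derivatives gives
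\begin{multline*}
F_j(t,t')-F_j(\tilde t,t')-F_j(t,\tilde t')+F_j(\tilde t,\tilde t')\\
=\sigma_j\big((t_j-\tilde t_j)(t_j'-\tilde t_j')+O(N^{-3})\big).
\end{multline*}
Suppose that the event in the lemma occurs at all four points. Then the left side has modulus at most $2\Lambda^{-M}$. Each product $(t_j-\tilde t_j)(t_j'-\tilde t_j')$ equals $0$ or $\pm4$, so all of them vanish. This has probability $(3/4)^N$. By two applications of the Cauchy--Schwarz inequality, the probability of the event at all four points is at least the fourth power of its probability at one point. The lemma follows.
\end{proof}

We can now prove our main stability result.

\begin{theorem}\label{stable}
Let $V_*\in L^\infty(B)$ be real, and let $Z$ be given by \eqref{Z}. Almost surely, for all integers $n\ge1$ and $Q\ge2$ there is a constant $C$ with the following property. Let $(f_1,W_1),(f_2,W_2)\in\mathcal C_Q$, and let $u_j$ solve \eqref{main}--\eqref{src} with source $f_j$ and potential $V_*+Z+W_j$. If $K\ge\kappa_0+1$ and
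\[
\sup_{\kappa_0\le\kappa\le K}|u_1(x_0,\kappa)-u_2(x_0,\kappa)|\le\epsilon,\qquad0<\epsilon<e^{-1},
\]
then
\begin{equation}\label{estimate}
\|f_1-f_2\|+\|W_1-W_2\|\le C\Big(\epsilon^{\frac{n}{n+2d+15}}+\frac1{(K+|\ln\epsilon|^{1/4})^n}\Big).
\end{equation}
\end{theorem}

\begin{proof}
There are countably many pairs $(n,Q)$, so we may fix one. A bounded subset of $C^s(\overline B)$ contains a $\delta$-net for the supremum norm with at most $\exp(C\delta^{-3/s})$ elements \cite{KT}. Take such a net in $\mathcal C_Q$ with $\delta=\Lambda^{-M-1}$. Since $3(M+1)/s<1/20$, it has $e^{o(N)}$ pairs of elements.

We apply Lemma \ref{small} to these pairs and use the Borel--Cantelli lemma. Almost surely, for all large dyadic $\Lambda$, every pair from the net with $\|g\|+\|q\|\ge\Lambda^{-n}$ satisfies $\max_j|F(\kappa_j)|>\frac12\Lambda^{-M}$. By \eqref{F} and Lemma \ref{high}, moving an element of $\mathcal C_Q$ to the nearest point of the net changes its data by $O(\Lambda^{-M-1})$. Hence there is $\Lambda_*\ge\kappa_0$ such that, for all dyadic $\Lambda\ge\Lambda_*$ and all pairs from $\mathcal C_Q$,
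\begin{equation}\label{implication}
\sup_{\Lambda\le\kappa\le2\Lambda}|F(\kappa)|\le\tfrac14\Lambda^{-M}\quad\Longrightarrow\quad\|g\|+\|q\|\le2\Lambda^{-n}.
\end{equation}
Take the largest dyadic $\Lambda\le\min\{K/2,(4\epsilon)^{-1/M}\}$. If there is none above $\Lambda_*$, use the a priori bound instead. In either case,
\begin{equation}\label{first}
\|g\|+\|q\|\le C(\epsilon^{n/M}+K^{-n}).
\end{equation}

It remains to continue the data beyond $K$. Let $D_1,D_2$ be the determinants of Lemma \ref{det} for the two potentials. For $\kappa\ge\kappa_0$, the operators $V_jR_0(\kappa)$ have norm at most $1/2$ and bounded Hilbert--Schmidt norm. So $|D_j(\kappa)|$ is bounded above and below. The function $\Psi=D_1D_2F$ is holomorphic for $|\lambda|\ge1$ and bounded there by $e^{C|\lambda|^3}$. It is $O(\epsilon)$ on the segment $[\kappa_0,\kappa_0+1]$.

Let $\varrho=|\ln\epsilon|^{1/4}$ be large, and slit the annulus $1<|\lambda|<2\varrho$ along this segment. The harmonic measure of the slit is bounded below on the circle $|\lambda|=\kappa_0+2$, uniformly in $\varrho$. Comparison with $\log(2\varrho/|\lambda|)$ shows that it is at least $c/\log\varrho$ on $[\kappa_0+2,\varrho]$. On this interval the two-constants theorem gives
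\[
|F|\lesssim|\Psi|\le\exp\big(C\varrho^3-c\varrho^4/\log\varrho\big)\le e^{-\varrho}.
\]
Now \eqref{implication}, with $\varrho/4<\Lambda\le\varrho/2$, gives $\|g\|+\|q\|\le C\varrho^{-n}$. For bounded $\varrho$ this inequality is the a priori bound. Together with \eqref{first}, it proves \eqref{estimate}.
\end{proof}

\begin{corollary}
Almost surely the following holds. Let $f_j,W_j\in C_c^\infty(B)$ be real, with $f_1\ne0$. If $u_1(x_0,\kappa)=u_2(x_0,\kappa)$ on an open interval of wavenumbers, then $f_1=f_2$ and $W_1=W_2$.
\end{corollary}

\begin{proof}
By analytic continuation, the data agree for all $\kappa\ge\kappa_0$. If $f_2\ne0$, let $\epsilon\to0$ in \eqref{estimate}. If $f_2=0$, then $(f_1,W_1)$ and $(2f_1,W_1)$ both have zero data, contrary to the case just proved.
\end{proof}

Since $V_*$ is arbitrary, the backgrounds for which \eqref{estimate} holds are prevalent, in the sense of \cite{HSY}, among the real $C^d$ potentials supported in $\overline B$. The exponent of the data term tends to $1$ as the a priori smoothness grows, and the tail decreases with the bandwidth $K$. Taking $W_1=W_2=0$ gives increasing stability for the source problem of \cite{LYZ}, with the sphere of sensors replaced by one point.

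\section{Conclusion}\label{con}

A generic potential removes the nonuniqueness that finitely many sensors have in a homogeneous medium. For smooth potentials the reason is the completeness of the resonant states. For backgrounds of finite smoothness, double scattering also gives increasing stability and recovers a smooth unknown part of the potential.

These results have limits. Theorem \ref{stable} requires the fine structure of the background to be known, so it does not solve the inverse potential problem for an entirely unknown $V$. Its constant depends on the realization of $Z$, and its exponents have not been optimized. The completeness theorem uses the symmetry of the ball. It remains open whether the resonant states are complete for every real potential with a jump across the boundary of a general domain.

\begin{thebibliography}{99}

\bibitem{Ag1} S. Agmon, On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems, Comm. Pure Appl. Math., 15 (1962), 119--147.

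\bibitem{Ag2} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, Ann. Scuola Norm. Sup. Pisa, 2 (1975), 151--218.

\bibitem{BLT} G. Bao, J. Lin, and F. Triki, A multi-frequency inverse source problem, J. Differential Equations, 249 (2010), 3443--3465.

\bibitem{BF} C. Bardos and M. Fink, Mathematical foundations of the time reversal mirror, Asymptot. Anal., 29 (2002), 157--182.

\bibitem{CIL} J. Cheng, V. Isakov, and S. Lu, Increasing stability in the inverse source problem with many frequencies, J. Differential Equations, 260 (2016), 4786--4804.

\bibitem{Ch} T. Christiansen, Schr\"odinger operators with complex-valued potentials and no resonances, Duke Math. J., 133 (2006), 313--323.

\bibitem{CTV} K. Costello, T. Tao, and V. Vu, Random symmetric matrices are almost surely nonsingular, Duke Math. J., 135 (2006), 395--413.

\bibitem{DF} C. Draeger and M. Fink, One-channel time reversal of elastic waves in a chaotic 2D-silicon cavity, Phys. Rev. Lett., 79 (1997), 407--410.

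\bibitem{GLL} Y. Gao, H. Liu, and Y. Liu, On an inverse problem for the plate equation with passive measurement, arXiv:2301.07852.

\bibitem{GK} I. Gohberg and M. Krein, Introduction to the Theory of Linear Nonselfadjoint Operators, Amer. Math. Soc., 1969.

\bibitem{HLO} T. Helin, M. Lassas, and L. Oksanen, An inverse problem for the wave equation with one measurement and the pseudorandom source, Anal. PDE, 5 (2012), 887--912.

\bibitem{HK} B. Hunt and V. Kaloshin, Regularity of embeddings of infinite-dimensional fractal sets into finite-dimensional spaces, Nonlinearity, 12 (1999), 1263--1275.

\bibitem{HSY} B. Hunt, T. Sauer, and J. Yorke, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces, Bull. Amer. Math. Soc., 27 (1992), 217--238.

\bibitem{KU} Y. Kian and G. Uhlmann, Determination of the sound speed and an initial source in photoacoustic tomography, Trans. Amer. Math. Soc., 378 (2025).

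\bibitem{KZ} F. Klopp and M. Zworski, Generic simplicity of resonances, Helv. Phys. Acta, 68 (1995), 531--538.

\bibitem{KT} A. Kolmogorov and V. Tikhomirov, $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces, Uspekhi Mat. Nauk, 14 (1959), no. 2, 3--86.

\bibitem{Kr} P. Kruizinga et al., Compressive 3D ultrasound imaging using a single sensor, Sci. Adv., 3 (2017), e1701423.

\bibitem{La} P. Lalanne, W. Yan, K. Vynck, C. Sauvan, and J.-P. Hugonin, Light interaction with photonic and plasmonic resonances, Laser Photonics Rev., 12 (2018), 1700113.

\bibitem{Le} B. Levin, Distribution of Zeros of Entire Functions, Amer. Math. Soc., 1964.

\bibitem{LYZ} P. Li, X. Yao, and Y. Zhao, Stability for an inverse source problem of the biharmonic operator, SIAM J. Appl. Math., 81 (2021); arXiv:2102.04631.

\bibitem{LU} H. Liu and G. Uhlmann, Determining both sound speed and internal source in thermo- and photo-acoustic tomography, Inverse Problems, 31 (2015), 105005.

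\bibitem{LSW1} X. Liu, Q. Shi, and J. Wang, Identifying point sources for biharmonic wave equation from the scattered fields at sparse sensors, arXiv:2503.06524.

\bibitem{LSW2} X. Liu, Q. Shi, and J. Wang, The Radon transform-based sampling methods for biharmonic sources from the scattered fields, arXiv:2512.10332.

\bibitem{Mo} A. Moradifam, Simultaneous recovery of the initial source and sound speed for the wave equation under a constitutive constraint, arXiv:2607.19799.

\bibitem{QXZ} D. Qiu, X. Xu, and Y. Zhao, Uniqueness and stability for inverse potential scattering with multiple wavenumbers, arXiv:2610.14978.

\bibitem{RS} Rakesh and M. Salo, Fixed angle inverse scattering for almost symmetric or controlled perturbations, arXiv:1905.03974.

\bibitem{Ra} A. Ramm, Mathematical foundations of the singularity and eigenmode expansion methods (SEM and EEM), J. Math. Anal. Appl., 86 (1982), 562--591.

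\bibitem{Re} T. Regge, Construction of potentials from resonance parameters, Nuovo Cimento, 9 (1958), 491--503.

\bibitem{SU} P. Stefanov and G. Uhlmann, Instability of the linearized problem in multiwave tomography of recovery both the source and the speed, Inverse Probl. Imaging, 7 (2013), 1367--1377.

\bibitem{TS} T. Tyni and V. Serov, Scattering problems for perturbations of the multidimensional biharmonic operator, Inverse Probl. Imaging, 12 (2018), 205--227.

\bibitem{Zw} M. Zworski, Sharp polynomial bounds on the number of scattering poles of radial potentials, J. Funct. Anal., 82 (1989), 370--403.

\end{thebibliography}

\end{document}
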